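\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\E{\mathbb{E}}
\def\sgn{\mathop{\mathrm{sgn}}}
\def\ath{\mathop{\mathrm{artanh}}}
\def\KL{\mathrm{KL}}
\def\one{\mathbf{1}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}

\begin{document}

\title{Sharp accuracy of the naive mean field approximation for image restoration at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the accuracy of naive mean field restoration of a binary image drawn from an Ising prior.
The graph, the signs of the couplings and the temperature are arbitrary.
The couplings have bounded absolute row sums, apart from a perturbation that allows for a parity check code.
If the squared couplings at each pixel sum to about $\delta$, the mean square distance between the equilibrium mean field solution and the posterior mean has exact order $\delta^2$.
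For Gaussian noise, the overlap falls short of that of the optimal MPM (maximizer of the posterior marginals) estimate by $O(\delta^2)$.
A deterministic synchronous dynamics attains both upper bounds in $O(\log(1/\delta))$ steps, whatever the image size.
Earlier bounds of this kind on general graphs require high temperature.
The proofs do not use the replica method.
\end{abstract}

\maketitle

\section{Introduction}

Restoring a binary image from a noisy copy is a standard problem of Bayesian inference.
With an Ising prior, the posterior is an Ising model in a random field \cite{GG}.
The expected overlap with the original image is maximized by the MPM estimate, which takes the sign of each thermal average \cite{MMP,NW}.
These averages are expensive to sample, so they are often replaced by a solution of the naive mean field equation (NMFE) \cite{BSY}.
We ask how much is lost by this replacement.

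Shouno, Wada \& Okada \cite{SWO} studied the question for the infinite range prior, using the replica method in the limit of infinitely many pixels.
They found that the NMFE reproduces the MPM estimate when only the raw image is sent, and differs slightly from it when a parity check code is added.
In their simulations the NMFE converged much faster than sampling, but it was less accurate for a nearest neighbor prior.

Later rigorous work treats a general $N\times N$ coupling matrix $A$.
Let $\delta$ bound the sums $\sum_jA_{ij}^2$.
For small $\delta$ the mean field \emph{free energy} per site is accurate at every temperature \cite{BM,JKR,Eldan,Augeri}, and the Gibbs measure is close to a mixture of product measures \cite{EG}.
This does not identify the marginals.
In the ordered Curie--Weiss model at zero field, for example, the thermal averages vanish and the mean field magnetizations do not.

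For the marginals, the closest results we know are restricted to high temperature.
Mei \& Wu \cite{MW} treat Gaussian denoising with $\|A\|<1/2$ and obtain a mean square error $O(\delta)$.
The moment bound of Lee, Deb \& Mukherjee \cite{LDM} implies an error $O(\delta^2+1/N)$ for arbitrary fields, provided the $\ell^4$ operator norm of $A$ is at most a constant below $1$.
In both cases the mean field functional is globally concave.
For dense random couplings with $\delta$ of order one, the NMFE is known to fail and the Onsager reaction term is needed \cite{TAP,GJM,FMM}.

In this paper we remove the high temperature condition for image restoration, and prove the rate $\delta^2$ together with a matching lower bound.
The functional may now have many local maxima, and the prior may be critical.
What replaces concavity is the fact that the random field is generated from a sample of the prior.
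We show that this forces the functional to fall off quadratically around the true posterior mean, in all directions and up to a very small remainder.

In \S\ref{sec:model} we formulate the model and analyze the equilibrium state.
In \S\ref{sec:results} we apply the analysis to the infinite range model, with and without parity checks, and to finite range priors.
We also construct the fast dynamics there.

\section{Model and Analysis}
\label{sec:model}

\subsection{Formulation of the restoration problem}

The original image $\xi\in\{-1,1\}^N$ has the prior
\begin{equation}
 P_s(\xi)\propto\exp\left(\tfrac12\xi^TA\xi+b\cdot\xi\right),
\end{equation}
where $A$ is symmetric with zero diagonal and $b\in\mathbb{R}^N$.
The inverse temperature is included in $A$ and $b$.
We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $\|\cdot\|_F$ for the Frobenius norm.
For $K\ge1$ and $\delta>0$ we use two conditions.
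\begin{itemize}
\item[(H1)] $\|A\|\le K$, and $\delta_i:=\sum_jA_{ij}^2\le\delta$ for all $i$.
\item[(H2)] $A=A'+A''$, where both parts are symmetric with zero diagonal, $\sum_j|A'_{ij}|\le K$ for all $i$, and $\|A''\|\le K\sqrt\delta$.
\end{itemize}
The number $K$ can be arbitrarily large.
The part $A''$ will carry the parity check code.

Each pixel is sent independently through one of the two channels used in \cite{SWO}.
Let $\tau_i$ be the output, $y_i$ half its log likelihood ratio, and $\tilde\xi_i$ the unbiased estimate of $\xi_i$ given below.
\begin{itemize}
\item Gaussian channel: $\tau_i=\tau_0\xi_i+\tau z_i$ with standard normal $z_i$ and $\tau_0,\tau>0$.
Put $t=\tau_0^2/\tau^2$. Then $y_i=t\xi_i+\sqrt t\,z_i$. Set $\tilde\xi_i=y_i/t$ and $\kappa=1/t$.
\item Binary channel: $\xi_i$ is flipped with probability $p\in(0,\frac12)$.
Then $y_i=\frac{\tau_i}2\log\frac{1-p}p$. Set $\tilde\xi_i=\tau_i/(1-2p)$ and $\kappa=(1-2p)^{-2}$.
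\end{itemize}
In both cases (by Hoeffding's lemma in the second), every nonrandom vector $u$ satisfies
\begin{equation}
 \E\,e^{u\cdot(\tilde\xi-\xi)}\le e^{\kappa\|u\|^2/2}.
 \label{eq:subg}
\end{equation}
Here $\E$ averages over the image and the noise.

The posterior $\pi$ is the Ising measure with couplings $A$ and field $h=b+y$.
Its average is written $\langle\cdot\rangle$, and $m=\langle\sigma\rangle$.
An estimate $s\in[-1,1]^N$ computed from the data has overlap $M_o(s)=N^{-1}\sum_i\E\,\xi_i\sgn s_i$, with $\sgn0=1$.
We compare it with the optimal estimate $m$ through
\begin{align}
 \cE(s)&=\frac1N\E\|s-m\|^2=\frac1N\left(\E\|s-\xi\|^2-\E\|m-\xi\|^2\right),\\
 \cL(s)&=M_o(m)-M_o(s)=\frac2N\sum_i\E\,|m_i|\,\one\{\sgn s_i\ne\sgn m_i\}.
 \label{eq:loss}
\end{align}
Throughout, $C$ denotes a positive constant that depends only on $K$ and the channel.
A subscript shows any further dependence.
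No constant depends on $N$, $\delta$ or the graph.

\subsection{Naive mean field approximation}

Let $I(x)=\frac{1+x}2\log(1+x)+\frac{1-x}2\log(1-x)$, so that $I'=\ath$ and $I''(x)=1/(1-x^2)$.
The equilibrium state of the analog model in \cite{SWO} is a global maximizer $\hat s$ of
\begin{equation}
 \Phi(s)=\tfrac12s^TAs+h\cdot s-\sum_iI(s_i),\qquad s\in[-1,1]^N .
\end{equation}
Any measurable choice of maximizer is allowed.
Every maximizer is interior and solves the NMFE
\begin{equation}
 \hat s=\tanh(h+A\hat s).
 \label{eq:nmfe}
\end{equation}

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(a)] Under (H1) and (H2), $\cE(\hat s)\le C\delta^2$.
\item[(b)] Under (H1), if $|b_i|\le K$ and $\delta_i\ge\delta/K$ for all $i$, then $\cE(\hat s)\ge\delta^2/C$.
\item[(c)] Under (H1) and (H2), for the Gaussian channel, $\cL(\hat s)\le C\delta^2$.
\end{itemize}
\end{theorem}

Since $\cE\le4$ and $\cL\le2$, we may assume in the upper bounds that $\delta$ is below any fixed constant.
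In particular we take $\delta\le1/4$ there.

We expand $\Phi$ around $m$.
Call a vector $e$ \emph{feasible} if $m+e\in[-1,1]^N$.
For such $e$,
\begin{equation}
 \Phi(m+e)-\Phi(m)=g\cdot e-Q(e),
 \label{eq:expand}
\end{equation}
where
\begin{equation*}
 g=h+Am-\ath m,\qquad Q(e)=\sum_ik_i(e_i)-\tfrac12e^TAe,\qquad
 k_i(x)=I(m_i+x)-I(m_i)-I'(m_i)x .
\end{equation*}
We first bound $g$, and then bound $Q$ from below.

\subsubsection{Fluctuation of the local field}

Define $L(u)=\log\langle e^{u\cdot(\sigma-m)}\rangle$.

\begin{lemma}\label{lem:mgf}
For nonrandom $u$, $\E\,e^{L(u)}\le e^{2\kappa\|u\|^2}$.
\end{lemma}

\begin{proof}
Jensen's inequality gives
$e^{L(u)}\le\langle e^{u\cdot(\sigma-\tilde\xi)}\rangle\langle e^{-u\cdot(\sigma-\tilde\xi)}\rangle$.
By the Bayes formula, $(\sigma,\tilde\xi)$ has the same law as $(\xi,\tilde\xi)$.
By the Cauchy--Schwarz and Jensen inequalities, the expectation of the product is therefore at most
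$(\E e^{2u\cdot(\xi-\tilde\xi)}\,\E e^{-2u\cdot(\xi-\tilde\xi)})^{1/2}$.
Now use (\ref{eq:subg}).
\end{proof}

Put $U_i=(A(\sigma-m))_i$ and $\omega_i=\langle U_i^2e^{2|U_i|}\rangle$.
By Lemma~\ref{lem:mgf}, $U_i$ is sub-Gaussian under $\E\langle\cdot\rangle$ with variance parameter $4\kappa\delta$.
Hence
\begin{equation}
 \E\,\omega_i^n\le\E\langle U_i^{2n}e^{2n|U_i|}\rangle\le C_n\delta^n,\qquad n\ge1 .
 \label{eq:omega}
\end{equation}
Let $\Gamma$ be the covariance matrix of $\pi$.
The next lemma is a variant of the usual bound of the NMFE residual by the variance of the local field; see \cite{JKR}.

\begin{lemma}\label{lem:res}
We have $|g_i|\le2\omega_i$, $|(A\Gamma)_{ii}|\le\sqrt{\omega_i}$, and $|\Gamma_{ij}|\le\sqrt{\omega_i}$ for $j\ne i$.
\end{lemma}

\begin{proof}
Let $x=h_i+(Am)_i$ and $p_\pm(x)=e^{\pm x}/(2\cosh x)$.
Conditioning on the other spins gives $(1\pm m_i)/2=\langle p_\pm(x+U_i)\rangle$.
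The derivative $a_\pm=(\log p_\pm)'(x)$ lies in $[-2,2]$, and $(\log p_\pm)''$ lies in $[-1,0]$. Thus
\[
 a_\pm U_i-U_i^2/2\le\log\frac{p_\pm(x+U_i)}{p_\pm(x)}\le a_\pm U_i .
\]
Since $\langle U_i\rangle=0$, it follows that
\[
 -\omega_i/2\le\log\frac{\langle p_\pm(x+U_i)\rangle}{p_\pm(x)}\le\langle e^{a_\pm U_i}\rangle-1\le2\omega_i .
\]
Half the difference of these two logarithms is $-g_i$, which proves the first bound.
For the others, write $(A\Gamma)_{ii}=\mathrm{Cov}(U_i,\sigma_i)$ and $\Gamma_{ij}=\mathrm{Cov}(\tanh(x+U_i),\sigma_j)$, and apply the Cauchy--Schwarz inequality.
\end{proof}

In particular, $\E\|g\|^2\le CN\delta^2$.

\subsubsection{Stability at every temperature}

The following proposition is the main step.

\begin{proposition}\label{prop:stab}
Assume (H1) and (H2). There is $c_*>0$, depending only on $K$ and the channel, such that
\[
 R=\max_{e\ \mathrm{feasible}}\left[c_*\|e\|^2-Q(e)\right]
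\]
satisfies $0\le\E R\le C_qN\delta^q$ for every integer $q\ge1$.
\end{proposition}

The idea is that a direction in which $Q$ is small would make the posterior respond strongly to an extra field, and Lemma~\ref{lem:mgf} forbids this.
Uniformity in the direction comes from Maurey's random sparsification \cite{Pisier}.
We first treat vectors whose nonzero entries have comparable size.
We then pass to all vectors by separating scales, in the spirit of Bilu \& Linial \cite{BL}.

\begin{proof}
\emph{Step 1: a lower bound on $L$.}
Let $v$ be feasible with support $S$.
Let $\pi'$ be the product of the marginal of $\pi$ on $S^c$ and of independent spins with means $m_i+v_i$ on $S$.
By subadditivity, the entropy of $\pi$ exceeds that of $\pi'$ by at most $\sum_{i\in S}[I(m_i+v_i)-I(m_i)]$.
Comparing the mean energies as well, we get
\[
 \KL(\pi'\|\pi)\le\Phi(m)-\Phi(m+v)+\sum_{i\in S}(A\Gamma)_{ii}-\frac12\sum_{i,j\in S}A_{ij}\Gamma_{ij}.
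\]
In the last sum, $A'$ contributes at most $K\sum_{i\in S}\sqrt{\omega_i}$ in absolute value, by Lemma~\ref{lem:res}.
The part $A''$ contributes at most $K\sqrt\delta\,|S|$, because $\Gamma$ restricted to $S$ is positive semidefinite with trace at most $|S|$.
The Gibbs variational principle gives $L(u)\ge u\cdot v-\KL(\pi'\|\pi)$.
Using (\ref{eq:expand}) and $|v_i|\le2$, we obtain for every $u$
\begin{equation}
 L(u)\ge u\cdot v-Q(v)-\sum_{i\in S}\left(4\omega_i+(1+K)\sqrt{\omega_i}+K\sqrt\delta\right).
 \label{eq:Llow}
\end{equation}

\emph{Step 2: a uniform upper bound on $L$.}
Let $\gamma=1/(4\kappa K^2)$.
Let $\nu$ be the law of a vector $w$ with independent entries, equal to each of $\pm\delta^{-1/2}$ with probability $\delta^q/2$ and to $0$ otherwise.
Define
\[
 W=\log\int\exp\left(L(\gamma A^2w)-\tfrac\gamma2\|Aw\|^2\right)d\nu(w).
\]
Since $2\kappa\|\gamma A^2w\|^2\le\frac\gamma2\|Aw\|^2$, Lemma~\ref{lem:mgf} gives $\E e^W\le1$. Hence $\E W_+\le1$.

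Given a feasible $v$, let $\nu_v$ be the product law under which $w_j=\delta^{-1/2}\sgn v_j$ with probability $\sqrt\delta\,|v_j|$, and $w_j=0$ otherwise.
It has mean $v$, and
\[
 \int\|Aw\|^2d\nu_v\le\|Av\|^2+2\sqrt\delta\,|S|,\qquad
 \KL(\nu_v\|\nu)\le2\sqrt\delta\,|S|\log\frac2{\delta^q}+2\delta^qN .
\]
Apply the convexity of $L$ and the inequality $\int F\,d\nu_v\le\KL(\nu_v\|\nu)+\log\int e^Fd\nu$.
Simultaneously for all feasible $v$, this yields
\begin{equation}
 L(\gamma A^2v)\le\tfrac\gamma2\|Av\|^2+C_q\sqrt\delta\log(1/\delta)\,|S|+2\delta^qN+W_+ .
 \label{eq:Lup}
\end{equation}

\emph{Step 3: vectors without small entries.}
Take $u=\gamma A^2v$ in (\ref{eq:Llow}) and compare with (\ref{eq:Lup}):
\[
 \tfrac\gamma2\|Av\|^2\le Q(v)+\sum_{i\in S}\varepsilon_i+2\delta^qN+W_+,\qquad
 \varepsilon_i=4\omega_i+(1+K)\sqrt{\omega_i}+C_q\sqrt\delta\log(1/\delta).
\]
Also $k_i(x)\ge x^2/2$, so $\|v\|^2\le4Q(v)+\|Av\|^2$.
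With $c_1=\gamma/(4+8\gamma)\le1/8$, these two inequalities give
\[
 Q(v)\ge2c_1\|v\|^2-\sum_{i\in S}\varepsilon_i-2\delta^qN-W_+ .
\]
Suppose that every nonzero entry of $v$ has absolute value at least $a$. Then $a^2|S|\le\|v\|^2$, and so
\begin{equation}
 Q(v)\ge c_1\|v\|^2-R_a,\qquad
 R_a=\sum_{i=1}^N\varepsilon_i\one\{\varepsilon_i>c_1a^2\}+2\delta^qN+W_+ .
 \label{eq:flat}
\end{equation}
By (\ref{eq:omega}), $\E\varepsilon_i^{4q}\le C_q\delta^q$.
Therefore $\E R_a\le C_{q,a}N\delta^q+1$.
The constant $c_1$ depends on neither $a$ nor $q$.

\emph{Step 4: all feasible vectors.}
Fix $\rho\in(0,1/4)$, to be chosen below.
Put $M=\lceil\rho^{-2}\rceil$ and $a=\rho^{M+1}$, and assume $\delta\le\rho^2$.
Write $e_T$ for the restriction of a feasible $e$ to a set $T$.
For every $T$,
\begin{equation}
 Q(e)\ge Q(e-e_T)+\sum_{i\in T}k_i(e_i)-K\|e_T\|\,\|e\| .
 \label{eq:drop}
\end{equation}

First take $T=\{i:1-m_i^2\le\rho,\ |e_i|\le\rho\}$ and $e'=e-e_T$.
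For $i\in T$ we have $I''\ge1/(3\rho)$ between $m_i$ and $m_i+e_i$, so $k_i(e_i)\ge e_i^2/(6\rho)$. Thus
\begin{equation}
 Q(e)\ge Q(e')+\frac{\|e_T\|^2}{12\rho}-3\rho K^2\|e\|^2 .
 \label{eq:s1}
\end{equation}

Give site $i$ level $0$ if $|e'_i|>\rho$, and level $n\ge1$ if $\rho^{n+1}<|e'_i|\le\rho^n$.
For some $r\in\{2,\dots,M+1\}$, the levels $r,r+M,r+2M,\dots$ carry squared norm at most $\rho^2\|e\|^2$.
Delete these levels to obtain $e''$. By (\ref{eq:drop}),
\begin{equation}
 Q(e')\ge Q(e'')-K\rho\|e\|^2 .
\end{equation}
The deleted levels split $e''$ into blocks $e^0,e^1,\dots$.
The block $e^0$ contains the levels below $r$.
For $l\ge1$, the block $e^l$ contains the levels strictly between $r+(l-1)M$ and $r+lM$.
Sites in different blocks satisfy $|e_ie_j|\le\rho(e_i^2+e_j^2)$.
The row sum bound on $A'$ and the bound $\|A''\|\le K\rho$ therefore give
\begin{equation}
 Q(e'')\ge\sum_{l\ge0}Q(e^l)-2K\rho\|e\|^2 .
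\end{equation}

Inequality (\ref{eq:flat}) applies directly to $e^0$.
For $l\ge1$ write $e^l=\alpha_lv^l$ with $\alpha_l=\rho^{r+(l-1)M-1}$.
Then $\sum_{l\ge1}\alpha_l^2\le1$, and the nonzero entries of $v^l$ have absolute value in $(a,\rho^2]$.
On the support of $v^l$ we have $1-m_i^2>\rho$.
So $v^l$ is feasible, and on that support
\[
 (1+2\rho)^{-1}\le(1-m_i^2)\,I''(m_i+x)\le(1-2\rho)^{-1}\qquad(|x|\le\rho^2).
\]
It follows that $k_i(\alpha_lv^l_i)\ge(1-4\rho)\alpha_l^2k_i(v^l_i)$.
Applying (\ref{eq:flat}) to $v^l$,
\begin{equation}
 Q(e^l)\ge\alpha_l^2\left[(1-4\rho)Q(v^l)-2\rho K\|v^l\|^2\right]
 \ge\left[(1-4\rho)c_1-2\rho K\right]\|e^l\|^2-\alpha_l^2R_a .
 \label{eq:s4}
\end{equation}
Combine (\ref{eq:s1})--(\ref{eq:s4}) and use $\|e_T\|^2+\|e''\|^2\ge(1-\rho^2)\|e\|^2$.
The result is
\[
 Q(e)\ge(c_1-C\rho)\|e\|^2-2R_a ,
\]
with $C$ independent of $\rho$ and $q$.
Choose $\rho$ so that $C\rho\le c_1/2$, and set $c_*=c_1/2$.
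We have proved
\begin{equation}
 \E R\le C_qN\delta^q+2 .
 \label{eq:almost}
\end{equation}
For $\delta>\rho^2$ this also holds, because $R\le(4c_*+2K)N$.

\emph{Step 5: removing the additive constant.}
Take $n$ independent copies of the whole system.
The block diagonal coupling matrix satisfies (H1) and (H2) with the same $K$ and $\delta$, and $R$ is additive over the copies.
So (\ref{eq:almost}) gives $n\,\E R\le C_qnN\delta^q+2$.
Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For $e=\hat s-m$, equation (\ref{eq:expand}) gives
$0\le\Phi(\hat s)-\Phi(m)\le\|g\|\,\|e\|-c_*\|e\|^2+R$.
Hence $\|e\|^2\le\|g\|^2/c_*^2+2R/c_*$.
Take expectations with $q=2$.
\end{proof}

The same argument covers mistuned hyper-parameters.
Suppose the decoder maximizes the functional built from a nonrandom symmetric matrix $\hat A$ and a field $\hat h$.
Then $g$ is replaced by $g+(\hat A-A)m+\hat h-h$, and $Q(e)$ changes by at most $\frac12\|\hat A-A\|\,\|e\|^2$.
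This gives
\begin{equation}
 \cE\le C\left(\delta^2+\|\hat A-A\|^2+N^{-1}\E\|\hat h-h\|^2\right)
\end{equation}
when $\|\hat A-A\|\le c_*$. Otherwise the bound is trivial.

\subsubsection{The reaction term}

The exact cavity field $\theta_i^*=\ath m_i-h_i$ does not depend on $y_i$.
Its mean field counterpart $(A\hat s)_i$ does, because the other pixels react to pixel $i$.
The next lemma bounds this Onsager reaction from below, even when the maximizer jumps.

\begin{lemma}\label{lem:react}
Assume (H1). Let $s$ and $s'$ maximize $\Phi$ for fields $h$ and $h'$ that differ exactly at site $i$.
Put $\zeta=s'_i-s_i$, $\theta=(As)_i$, $\theta'=(As')_i$ and $\chi_i=\sum_jA_{ij}^2(1-s_j^2)$. Then
\[
 \zeta\,(h'_i-h_i)>0,\qquad(\theta'-\theta)/\zeta\ge\chi_i/(8K).
\]
\end{lemma}

\begin{proof}
Adding the two optimality inequalities gives $\zeta(h'_i-h_i)\ge0$.
If $\zeta=0$, then $s$ is a maximizer for both fields, which contradicts (\ref{eq:nmfe}) at site $i$.

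Set $v_j=\zeta A_{ij}(1-s_j^2)/(4K)$. Then $v_i=0$ and $|v_j|\le1-|s_j|$.
Let $\Psi$ be $\Phi$ with all terms containing the $i$th coordinate deleted.
The other coordinates are optimal in both $s$ and $s'$, so
\[
 \Psi(s)+s_i\theta\ge\Psi(s')+s_i\theta',\qquad
 \Psi(s')+s'_i\theta'\ge\Psi(s+v)+s'_i\left(\theta+(Av)_i\right).
\]
Their sum reads $\zeta(\theta'-\theta)\ge\zeta(Av)_i+\Phi(s+v)-\Phi(s)$, with $\Phi$ taken at the field $h$.
The point $s$ is stationary, and relative entropy is at most the chi-square divergence. Therefore
\[
 \Phi(s+v)-\Phi(s)\ge-\frac K2\|v\|^2-\sum_j\frac{v_j^2}{1-s_j^2}\ge-\frac{3\zeta^2\chi_i}{32K}.
\]
Since $\zeta(Av)_i=\zeta^2\chi_i/(4K)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Choose $i$ uniformly at random and transmit pixel $i$ a second time.
Primes refer to the data in which the second output replaces the first.
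The two data sets have the same law.
There is $p_0>0$, depending only on the channel, such that $|y_i-y'_i|\ge p_0$ with probability at least $p_0$.

For $\ell\ge K$, call site $j$ \emph{large} if $|y_j|>\ell$ or $|(A\hat s)_j|>\ell$.
Since $\|A\hat s\|^2\le K^2N$, the expected fraction of large sites is at most
$p_\ell=\mathbb{P}(|y_1|>\ell)+K^2/\ell^2$.
The expectation of $\sum_{j\ \mathrm{large}}A_{ij}^2$ is then at most $\delta p_\ell$.
Fix $\ell$ so that $(2+2K)p_\ell\le p_0/2$.
By Markov's inequality, the following hold together with probability at least $p_0/2$:
\begin{itemize}
\item $|y_i-y'_i|\ge p_0$;
\item site $i$ is large for neither data set;
\item $\sum_{j\ \mathrm{large}}A_{ij}^2\le\delta/(2K)$ for the unprimed data.
\end{itemize}
At a site that is not large, $|\ath\hat s_j|\le3\ell$.
On the above event we thus have $\chi_i\ge\delta/(2K\cosh^23\ell)$.
By Lemma~\ref{lem:react}, $\theta'-\theta$ has the sign of $y'_i-y_i$.
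So (\ref{eq:nmfe}) gives $|\zeta|\ge p_0/\cosh^23\ell$, and the lemma gives $|\theta'-\theta|\ge\delta/C$.

Now $\ath\hat s_i-\ath m_i=\theta-\theta_i^*$ and $\ath\hat s'_i-\ath m'_i=\theta'-\theta_i^*$, with the same $\theta_i^*$.
One of these differences has absolute value at least $\delta/C$.
Both $|\ath\hat s_i|$ and $|\ath\hat s'_i|$ are at most $3\ell$, and $\delta\le K\delta_i\le K^3$.
Hence $(\hat s_i-m_i)^2+(\hat s'_i-m'_i)^2\ge\delta^2/C$ on the event.
The left side has expectation $2\cE(\hat s)$.
\end{proof}

\subsubsection{The overlap}

Here the channel is Gaussian.
For an estimate $s\in[-1,1]^N$ put $e=s-m$ and
\begin{equation}
 d=As-\theta^*=Ae+g,\qquad\text{so that}\qquad\tanh(h+As)=\tanh(\ath m+d).
 \label{eq:d}
\end{equation}
Then $\E\|d\|^2\le CN(\cE(s)+\delta^2)$.
We need a weighted version of this bound.

\begin{lemma}\label{lem:weight}
Under (H1) and (H2), $\sum_i\E\,|z_i|\log\cosh d_i\le CN(\cE(s)+\delta^2)$.
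\end{lemma}

\begin{proof}
If $|z_i|>1/\delta$, bound the summand by $z_i^2+d_i^2$ and use $\E z_i^2\one\{|z_i|>1/\delta\}\le3\delta^2$.
Otherwise bound it by
\[
 \tfrac32\left[|z_i|g_i^2+\delta^{-1}(A''e)_i^2+|z_i|(A'e)_i^2\right].
\]
The first term has expectation $O(\delta^2)$ by (\ref{eq:omega}) and Lemma~\ref{lem:res}.
The second terms sum to at most $K^2\|e\|^2$.

By the Cauchy--Schwarz inequality, the third terms sum to at most $K\sum_je_j^2V_j$, where $V_j=\sum_i|A'_{ij}||z_i|$.
We have $\E V_j\le K$ and $\sum_i(A'_{ij})^2\le(1+K)^2\delta$.
By independence, $\E(V_j-\E V_j)^4\le C\delta^2$.
It remains to note that $e_j^2V_j\le(K+1)e_j^2+4(V_j-\E V_j)^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Take $s=\hat s$, and condition on $\xi$ and on all $y_j$ with $j\ne i$.
Then $x=\ath m_i$ is $y_i$ plus a constant.
It has a Gaussian density $\varphi$, with $|\varphi'|=|z_i|\varphi/\sqrt t$.
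We have $\hat s_i=\tanh(x+d_i(x))$, and $d_i$ is nondecreasing in $x$ by Lemma~\ref{lem:react}.

Suppose that the signs of $\hat s_i$ and $m_i$ disagree at some $x>0$.
Then $d_i(x')\le-x$ for all $x'\le x$, and we use $\varphi(x)\le\int_{x'\le x}|\varphi'(x')|dx'$.
If they disagree at $x<0$, then $d_i(x')\ge|x|$ for all $x'\ge x$, and we use $\varphi(x)\le\int_{x'\ge x}|\varphi'(x')|dx'$.
Exchanging the integrals,
\[
 \int_{\mathrm{disagree}}|\tanh x|\,\varphi(x)\,dx
 \le\int|\varphi'(x')|\int_0^{|d_i(x')|}\tanh x\,dx\,dx'
 =\int|\varphi'|\log\cosh d_i .
\]
Insert this in (\ref{eq:loss}), and apply Lemma~\ref{lem:weight} and part (a).
\end{proof}

\section{Results}
\label{sec:results}

We now apply the analysis to the settings of \cite{SWO}.
The hyper-parameters of the decoder take their Bayes values.

\subsection{Infinite range prior without parity checks}

Here $A_{ij}=\beta_s/N$ for $i\ne j$ and $b=0$.
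The conditions hold with $A''=0$, $K=\max(1,\beta_s)$ and $\delta=\delta_i=\beta_s^2(N-1)/N^2$.
For every fixed $\beta_s>0$, including the critical value, Theorem~\ref{thm:main} gives for the Gaussian channel
\begin{equation}
 \cE(\hat s)=\Theta(N^{-2}),\qquad\cL(\hat s)=O(N^{-2}).
\end{equation}
This proves the equivalence found in \cite{SWO}, with the exact order of the finite size error of the marginals.

\subsection{Speed of convergence}

At low temperature an iteration may be trapped in a wrong local maximum of $\Phi$.
We prevent this by confining it to a box around the one-step estimate
\[
 s^0=\tanh(h+A\tilde\xi).
\]
Given $s^k$, solve at all sites simultaneously the scalar equation
\begin{equation}
 \ath x+Kx=h_i+(As^k)_i+Ks_i^k .
 \label{eq:dyn}
\end{equation}
Let $s_i^{k+1}$ be the point of $[s_i^0-\delta^{1/4},\,s_i^0+\delta^{1/4}]$ nearest to the solution.
Without this clipping, the fixed points are exactly the solutions of the NMFE.
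The update is a proximal gradient step, and we use the standard three-point inequality for such steps \cite{BT}.
One step costs one multiplication by $A$ and $N$ scalar equations.

\begin{theorem}\label{thm:dyn}
Assume (H1) and (H2). There is $C_0$, depending only on $K$ and the channel, with the following property.
After $n=\lceil C_0\log(2+1/\delta)\rceil$ steps, the output $s^{\mathrm{out}}=\tanh(h+As^n)$ satisfies $\cE(s^{\mathrm{out}})\le C\delta^2$.
For the Gaussian channel it also satisfies $\cL(s^{\mathrm{out}})\le C\delta^2$.
\end{theorem}

\begin{proof}
\emph{Step 1: linear stability.}
For a small constant $\eta>0$ put $\mu_i=1/(1-m_i^2+\eta)$ and $T=\{i:1-m_i^2\le\eta^{1/3}\}$.
Let $\|v\|_\infty\le1$ and $v'=v-v_T$.
The vector $\eta v'$ is feasible.
For $i\notin T$ and $|x|\le\eta$ we have $I''(m_i+x)\le\mu_i+6\eta^{1/3}$.
The definition of $R$, applied to $\eta v'$, therefore gives
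\[
 \sum_i\mu_i(v'_i)^2-v'^TAv'\ge(2c_*-6\eta^{1/3})\|v'\|^2-2R/\eta^2 .
\]
On $T$ we have $\mu_i\ge1/(2\eta^{1/3})$. Moreover
\[
 |v^TAv-v'^TAv'|\le2K\|v_T\|\,\|v\|\le\frac{\|v_T\|^2}{4\eta^{1/3}}+4K^2\eta^{1/3}\|v\|^2 .
\]
Fixing $\eta$ small enough, we obtain $\sum_i\mu_iv_i^2-v^TAv\ge c_*\|v\|^2-2R/\eta^2$.

Let $u=\ath s^0-\ath m=A(\tilde\xi-m)+g$.
The first term is the conditional mean of $A(\tilde\xi-\xi)$ given the data.
So (\ref{eq:subg}), (\ref{eq:omega}) and Lemma~\ref{lem:res} give $\E u_i^{2q}\le C_q\delta^q$ for all $q$.
Consequently the set $B=\{i:|u_i|>\delta^{1/4}\}$ satisfies
\begin{equation}
 \E\sum_{i\in B}(1+u_i^2)\le C_qN\delta^q\qquad\text{for all }q.
 \label{eq:B}
\end{equation}
With $Y=2R/\eta^2+|B|/\eta$ we have
\begin{equation}
 D(v):=\sum_{i\notin B}\mu_iv_i^2-v^TAv-c_*\|v\|^2\ge-Y\quad(\|v\|_\infty\le1),\qquad\E Y\le C_qN\delta^q .
 \label{eq:lin}
\end{equation}
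We may assume $4\delta^{1/4}\le\eta\le1$.
For $i\notin B$ the $i$th side of the box then contains $m_i$, and $I''\ge\mu_i$ on it.
(The box is always intersected with $[-1,1]^N$.)

\emph{Step 2: mean square error.}
Let $H=A+K\,\mathrm{Id}$ and $\|v\|_H^2=v^THv$, so that $0\le\|v\|_H^2\le2K\|v\|^2$.
The point $s^{k+1}$ minimizes $-\Phi(s)+\frac12\|s-s^k\|_H^2$ over the box.
This function is separable, with second derivatives $I''(s_i)+K$.
Let $\bar m$ be the projection of $m$ on the box, and $w^k=s^k-\bar m$.
Comparing the values of the function at $\bar m$ and at $s^{k+1}$ gives
\[
 2\left[\Phi(s^{k+1})-\Phi(\bar m)\right]+\|w^k\|_H^2
 \ge K\|w^{k+1}\|^2+\sum_{i\notin B}\mu_i(w_i^{k+1})^2
 \ge\|w^{k+1}\|_H^2+c_*\|w^{k+1}\|^2-Y .
\]
By (\ref{eq:expand}), $\Phi(s^{k+1})-\Phi(m)\le\|g\|^2/(4c_*)+R$.
The vector $\bar m-m$ is supported on $B$.
Since $\bar m_i$ lies between $m_i$ and $s_i^0$, we have $k_i(\bar m_i-m_i)\le k_i(s_i^0-m_i)\le u_i^2$.
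Hence $\Phi(m)-\Phi(\bar m)\le\|g\|^2+C\sum_{i\in B}(1+u_i^2)$.
Altogether,
\[
 \|w^{k+1}\|_H^2+c_*\|w^{k+1}\|^2\le\|w^k\|_H^2+Y',\qquad\E Y'\le CN\delta^2,
\]
with $Y'$ independent of $k$.
The left side is at least $(1+c_*/2K)\|w^{k+1}\|_H^2$.
Iterating,
\[
 c_*\|w^{k+1}\|^2\le\|w^k\|_H^2+Y'\le2KN(1+c_*/2K)^{-k}+CY' .
\]
Together with (\ref{eq:B}), this gives $\cE(s^n)\le C\delta^2$ for a suitable $C_0$.
Define $d$ by (\ref{eq:d}) with $s=s^n$.
Then $N\cE(s^{\mathrm{out}})\le\E\|d\|^2\le CN\delta^2$.

\emph{Step 3: the overlap.}
Condition as in the proof of Theorem~\ref{thm:main}(c).
Now $d_i(x)$ is bounded and Lipschitz, but need not be monotone.
A sign disagreement implies $|x|\le|d_i(x)|$.
The Lipschitz function $F(x)=\sgn(x)\log\cosh\min(|x|,|d_i(x)|)$ satisfies
\[
 F'(x)\ge|\tanh x|\,\one\{|x|\le|d_i|\}-|d_i|\,|d_i'|
\]
almost everywhere. Integration by parts against $\varphi$ gives
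\[
 \cL(s^{\mathrm{out}})\le\frac2N\sum_i\E\left[t^{-1/2}|z_i|\log\cosh d_i+|d_i|\left|\frac{\partial d_i}{\partial y_i}\right|\right].
\]
By Lemma~\ref{lem:weight} and Step 2, it remains to show that
\begin{equation}
 \sum_i\E\left(\partial d_i/\partial y_i\right)^2\le CN\delta^2 .
 \label{eq:der}
\end{equation}

\emph{Step 4: proof of (\ref{eq:der}).}
The Jacobian $X^k=\partial s^k/\partial y$ exists almost everywhere and obeys
\[
 X^0=\Lambda^0(\mathrm{Id}+A/t),\qquad X^{k+1}=G^k(\mathrm{Id}+HX^k)+P^kX^0 .
\]
The matrices $\Lambda^0$, $G^k$ and $P^k$ are diagonal, with $\Lambda^0_{ii}=1-(s_i^0)^2$.
The pair $(G^k_{ii},P^k_{ii})$ equals $(0,1)$ at clipped sites and $\big(1/(I''(s_i^{k+1})+K),\,0\big)$ at the others.
Define the diagonal matrices $\Lambda^{k+1}=G^k(\mathrm{Id}+K\Lambda^k)+P^k\Lambda^0$. Their entries stay in $[0,1]$.
Then $O^k=X^k-\Lambda^k$ satisfies
\[
 O^0=\Lambda^0A/t,\qquad O^{k+1}=G^kHO^k+\left(G^kA\Lambda^k+P^k\Lambda^0A/t\right).
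\]
Both $O^0$ and the term in parentheses have operator norm at most $C$ and squared Frobenius norm at most $CN\delta$.
Also $\|G^kH\|\le2$.
Thus $\|G^kHO^k\|\le\Omega:=C2^n\le C\delta^{-C_0}$ for $k<n$.

Let $\epsilon$ be a vector of fair signs, independent of each other and of the data.
Put $v=O^k\epsilon$ and $w=G^kHv$.
Since $w$ vanishes at clipped sites,
\[
 \tfrac12\left(\|w\|_H^2+\|v\|_H^2\right)\ge w^THv=\sum_i\left(I''(s_i^{k+1})+K\right)w_i^2\ge\|w\|_H^2+c_*\|w\|^2+D(w).
\]
Let $w''$ consist of the entries of $w$ that exceed $\Omega/\delta$ in absolute value.
Khintchine's inequality gives $\E\|w''\|^2\le C_qN\Omega^2\delta^{2q}$, and $\E\|w\|^2\le N\Omega^2$.
The quadratic form $D$ has operator norm at most $C$.
So (\ref{eq:lin}) gives $D(w)\ge-(\Omega/\delta)^2Y-C\|w\|\,\|w''\|$.
Choosing $q\ge2C_0+3$, we get $\E D(w)\ge-CN\delta$, and therefore
\begin{equation}
 \E\|w\|_H^2+2c_*\E\|w\|^2\le\E\|v\|_H^2+CN\delta .
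 \label{eq:contr}
\end{equation}
For $r_k=(\E\|O^k\epsilon\|_H^2)^{1/2}$ this implies $r_{k+1}\le(1+c_*/K)^{-1/2}r_k+C\sqrt{N\delta}$.
Hence $r_k^2\le CN\delta$ for all $k\le n$.
Using (\ref{eq:contr}) once more, $\E\|O^n\|_F^2=\E\|O^n\epsilon\|^2\le CN\delta$.

Finally, $\theta_i^*$ does not depend on $y_i$ and $A_{ii}=0$, so $\partial d_i/\partial y_i=(AO^n)_{ii}$.
The Cauchy--Schwarz inequality gives $\sum_i(AO^n)_{ii}^2\le\delta\|O^n\|_F^2$, which proves (\ref{eq:der}).
\end{proof}

\subsection{Infinite range prior with parity checks}

In the model of \cite{NW,SWO} the channel is Gaussian, and the receiver also observes
\[
 J_{ij}=\frac{J_0}N\xi_i\xi_j+\frac J{\sqrt N}Z_{ij},\qquad i<j,
\]
with independent standard normal $Z_{ij}$.
Let $\lambda=J_0/J$ lie in $(0,\lambda_0]$, where $\lambda_0$ is arbitrary.
Conditionally on $\{J_{ij}\}$, the image has an Ising law with $b=0$ and couplings $A'+A''$, where
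\[
 A'_{ij}=\frac{\beta_s}N,\qquad
 A''_{ij}=\frac{J_0}{J^2}J_{ij}=\frac{\lambda^2}N\xi_i\xi_j+\frac\lambda{\sqrt N}Z_{ij}.
\]
The pixel channel is unaffected by this conditioning, so we may regard this law as the prior.

Standard bounds for Gaussian matrices and chi-square variables show that, with probability tending to one as $N\to\infty$,
$\|A''\|\le\lambda^2+3\lambda$ and $\lambda^2/2\le\delta_i\le2\lambda^2$ for all $i$.
On this event all hypotheses of Theorem~\ref{thm:main} hold with $\delta=2\lambda^2$ and with $K$ depending only on $\beta_s$ and $\lambda_0$.
Averaging over $\{J_{ij}\}$, we obtain
\begin{equation}
 \frac{\lambda^4}C\le\liminf_{N\to\infty}\cE(\hat s)\le\limsup_{N\to\infty}\cE(\hat s)\le C\lambda^4,\qquad
 \limsup_{N\to\infty}\cL(\hat s)\le C\lambda^4 .
\end{equation}
Thus every nonzero parity check strength separates the mean field marginals from the exact ones.
For weak checks the mean square separation is of fourth order in $\lambda$, and the loss of overlap is at most of that order.
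No assumption of replica symmetry is needed.

\subsection{Priors with finite range interaction}

Take any $\Delta$-regular graph, with couplings $\pm\beta/\Delta$ of arbitrary signs on its edges and with bounded $b$.
Then $\delta=\delta_i=\beta^2/\Delta$.
For every fixed $\beta>0$, uniformly in the graph and in $N$,
\begin{equation}
 \cE(\hat s)=\Theta(\Delta^{-2}),
\end{equation}
and $\cL(\hat s)=O(\Delta^{-2})$ for the Gaussian channel.
The dynamics (\ref{eq:dyn}) attains both upper bounds in $O(\log\Delta)$ steps.
For a periodic planar image whose pixels interact within a square window of radius $r$, the error of the marginals has order $r^{-4}$.

For the nearest neighbor prior, Theorem~\ref{thm:main}(b) shows that $\cE(\hat s)$ stays bounded away from zero as the image grows, for both channels.
This supports, at the level of the marginals, the explanation by neglected fluctuations that was suggested in \cite{SWO}.

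\section{Discussion}

The agreement between the NMFE and the MPM estimate is not special to the infinite range model, and it does not need high temperature.
Within the class (H1), (H2), it is governed by the single number $\delta$.
The data make the mean field functional stable around the posterior mean (Proposition~\ref{prop:stab}).
The error that remains has the size of the Onsager reaction (Lemma~\ref{lem:react}).

The results have several limitations.
The constants are far from optimal, so the theorems give orders of magnitude and no useful numerical upper bound for small $\Delta$.
The matching lower bound concerns the marginals at the Bayes hyper-parameters; we do not claim a lower bound for the overlap.
For the binary channel we obtain only $\cL\le2\sqrt{\cE}=O(\delta)$.
Theorem~\ref{thm:dyn} concerns the damped and clipped dynamics, and says nothing about the plain iteration from an arbitrary initial state.

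Two questions are left for future work.
One is whether (H1) alone implies Theorem~\ref{thm:main}(a).
The other is whether adding the reaction term improves the rate beyond $\delta^2$ at every temperature.
The remainder in Proposition~\ref{prop:stab} is smaller than every power of $\delta$, so it would not obstruct such an improvement.

\begin{thebibliography}{99}
\bibitem{GG} S. Geman and D. Geman, IEEE Trans. Pattern Anal. Mach. Intell. {\bf 6}, 721 (1984).
\bibitem{MMP} J. Marroquin, S. Mitter and T. Poggio, J. Amer. Statist. Assoc. {\bf 82}, 76 (1987).
\bibitem{NW} H. Nishimori and K. Y. M. Wong, Phys. Rev. E {\bf 60}, 132 (1999).
\bibitem{BSY} A. J. Bray, H. Sompolinsky and C. Yu, J. Phys. C {\bf 19}, 6389 (1986).
\bibitem{SWO} H. Shouno, K. Wada and M. Okada, \emph{Naive mean field approximation for image restoration}, arXiv:cond-mat/0204624.
\bibitem{BM} A. Basak and S. Mukherjee, Probab. Theory Relat. Fields {\bf 168}, 557 (2017).
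\bibitem{JKR} V. Jain, F. Koehler and A. Risteski, \emph{Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective}, arXiv:1808.07226.
\bibitem{Eldan} R. Eldan, \emph{Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation}, arXiv:1811.11530.
\bibitem{Augeri} F. Augeri, \emph{A transportation approach to the mean-field approximation}, arXiv:1903.08021.
\bibitem{EG} R. Eldan and R. Gross, \emph{Decomposition of mean-field Gibbs distributions into product measures}, arXiv:1708.05859.
\bibitem{MW} S. Mei and Y. Wu, \emph{Deep networks as denoising algorithms: sample-efficient learning of diffusion models in high-dimensional graphical models}, arXiv:2309.11420.
\bibitem{LDM} S. Lee, N. Deb and S. Mukherjee, \emph{Fluctuations in random field Ising models}, arXiv:2503.21152.
\bibitem{TAP} D. J. Thouless, P. W. Anderson and R. G. Palmer, Phil. Mag. {\bf 35}, 593 (1977).
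\bibitem{GJM} B. Ghorbani, H. Javadi and A. Montanari, \emph{An instability in variational inference for topic models}, Proc. ICML (2019).
\bibitem{FMM} Z. Fan, S. Mei and A. Montanari, Ann. Probab. {\bf 49}, 1 (2021).
\bibitem{Pisier} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle, \'Ecole Polytechnique (1980--81).
\bibitem{BL} Y. Bilu and N. Linial, Combinatorica {\bf 26}, 495 (2006).
\bibitem{BT} A. Beck and M. Teboulle, SIAM J. Imaging Sci. {\bf 2}, 183 (2009).
\end{thebibliography}

\end{document}
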